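# Universally optimal cluster randomized designs for assessing treatment effect heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Design formulas for cluster randomized trials (CRTs) are derived one analysis at a time, usually under a linear mixed model. They do not cover flexible analyses of heterogeneous treatment effects (HTEs). We suppose only that no function of an individual's covariates and outcome has an intracluster correlation coefficient (ICC) above $\rho$. We prove that, in the worst case over such dependence, $n$ clusters of size $m$ are asymptotically worth exactly $nm/\{1+(m-1)\rho\}$ independent individuals. This holds for every test, and every decision problem with a fixed or slowly growing number of actions, in regular parametric and nonparametric models. For squared error loss we obtain a finite-sample result that needs only an entropy bound: any bounded estimator for independent data can be converted into a CRT estimator with exponentially small excess risk. It follows that a single cluster size is optimal under a budget for all such decision problems, among all designs with predetermined cluster sizes. If the covariate distribution is known, the covariate-ICC need not be specified. The number of clusters must be large relative to the metric entropy of the model, and we show that this requirement cannot be removed.

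**Abbreviations:** CRT, cluster randomized trial; HTE, heterogeneous treatment effect; ICC, intracluster correlation coefficient; LOD, locally optimal design

## 1 Introduction

A cluster randomized trial (CRT) is usually planned by computing the sample size of an individually randomized trial and multiplying it by the design effect $1+(m-1)\rho$, where $m$ is the cluster size and $\rho$ is the intracluster correlation coefficient (ICC) [1,2]. The justification is a variance calculation for a mean. The same calculation gives the locally optimal design (LOD) and the maximin design for the average treatment effect [3,4].

For heterogeneous treatment effects (HTEs), Yang et al [5] derived the variance of one treatment-by-covariate interaction in a random-intercept linear model. Ryan, Esserman and Li [6] obtained the corresponding LOD and a maximin procedure. They left multivariate effect modifiers, unequal cluster sizes and categorical outcomes for future work, and stressed that the covariate-ICC is rarely available. Analyses have meanwhile moved to nonlinear effect surfaces estimated by machine learning [7]. Such analyses may have no variance formula, no normal limit and no root-$n$ rate.

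Table 1 summarizes what is known. Each theoretical result concerns a specified statistic or class of statistics, and Noonan [11] emphasizes that the effective sample size of a data set changes with the question asked. To our knowledge, no result determines how much information a clustered design guarantees for an arbitrary analysis.

**Table 1.** Selected literature on the cost of clustering.

| Reference | Analysis | Result |
|---|---|---|
| Kish [1]; Donner et al [2] | Means | Design effect |
| Rao and Scott [8] | Chi-squared tests with fixed cells | Generalized design effects; the largest is conservative |
| Raudenbush [3]; van Breukelen and Candel [4] | Average treatment effect | LOD and maximin design |
| Yang et al [5]; Ryan et al [6] | Linear interaction | Variance, LOD and maximin design |
| Hansen and Lee [9]; Shimizu [10]; Noonan [11] | Moment, kernel and quantile estimators | Limit theory |
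| Li et al [7] | Machine learning for HTEs | Simulation comparison |

We determine this quantity by comparing experiments, in the spirit of Blackwell and Le Cam [12,13]. The answer is the classical design effect, with $\rho$ the largest ICC of any function of the individual's data. The dependence within clusters is otherwise unknown. The optimal design problem then has one solution for all analyses.

Section 2 sets out the model. Section 3 gives the comparison theorems for decisions and for estimation. Section 4 derives the optimal designs, and Section 5 shows what fails when clusters are few. Section 6 revisits two examples from [6], and Section 7 discusses limitations. Proofs are in the appendices.

## 2 Statistical model

Consider a parallel trial with arms $w\in\{0,1\}$ and $n$ independent clusters per arm, of predetermined sizes $m_{wi}$. Individual $j$ contributes $Z_{wij}=(X_{wij},Y_{wij})$, with covariates and outcome in standard Borel spaces. Every individual in arm $w$ has marginal law $P^w$. The unknown parameter is $P=P^0\otimes P^1$, which belongs to a model $\mathcal P$. Estimands are functions of $P$. Examples are the conditional effect
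$$\tau(x)=E_{P^1}(Y\mid X=x)-E_{P^0}(Y\mid X=x),$$
its variance, and the subgroup that benefits most. We write $Pf=\int f\,dP$.

We call a joint law $Q$ of the trial data *admissible* for $P$ if it has the structure above and
$$\operatorname{Cov}\{f(Z_{wij}),f(Z_{wij'})\}\le \rho\operatorname{Var}_{P^w}f\qquad\text{for all } j\ne j' \text{ and all bounded measurable } f. \tag{1}$$
Clusters need not be identically distributed. For the empirical distribution $R_{wi}$ of a cluster of size $m$, condition (1) gives
$$E(R_{wi}f)=P^wf,\qquad \operatorname{Var}(R_{wi}f)\le \frac{\operatorname{Var}_{P^w}f}{L(m)},\qquad L(m)=\frac{m}{1+(m-1)\rho}. \tag{2}$$
The effective size of arm $w$ is $N_w^{\rm eff}=\sum_iL(m_{wi})$.

The *reference trial* observes $N_w$ independent individuals from $P^w$ in each arm. It is the individually randomized trial with the same marginal laws.

Let $H$ be the Hellinger distance, with $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Let $M(r)$ be the smallest number of members of $\mathcal P$ needed to approximate every member within distance $r$. For decision problems we use the following condition, in which $\mathcal P$ may depend on $n$.

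**Condition R.** There are positive sequences $r_n,\delta_n\to0$ with $nr_n^2\to\infty$ and $\log M(r_n)=o(nr_n^2)$, such that $P^w\le(1+\delta_n)P'^w$ for $w=0,1$ whenever $P,P'\in\mathcal P$ and $H(P,P')\le22r_n$.

Any fixed model that is compact in the uniform distance between log densities satisfies Condition R. So does binary regression over a Hölder class of any positive smoothness in any fixed dimension, with probabilities bounded away from 0 and 1. Gaussian regression over such a class is covered after a negligible truncation. Appendix E verifies these examples.

## 3 The design effect for arbitrary analyses

### 3.1 Tests and decisions

A decision problem has $A_n\ge2$ actions and a loss $\ell(P,a)\in[0,1]$, both of which may depend on $n$. Rules may be randomized. Let $\operatorname{Risk}(\psi,P)$ be the expected loss of a rule in the reference trial. For a CRT rule, let $\overline{\operatorname{Risk}}(\tilde\psi,P)$ be the supremum of its expected loss over all admissible $Q$.

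**Theorem 1.** *Fix $\rho\in[0,1]$, a bound $\bar m$ on cluster sizes, and $\eta>0$. Suppose that Condition R holds and $\delta_n\log A_n\to0$. There is a sequence $\varepsilon_n\to0$, not depending on the loss, the rule or the cluster sizes, with the following properties.*

*(a) If $N_w\le N_w^{\rm eff}-\eta n$ for both arms, then for every reference rule $\psi$ there is a CRT rule $\tilde\psi$ with*
$$\overline{\operatorname{Risk}}(\tilde\psi,P)\le \operatorname{Risk}(\psi,P)+\varepsilon_n\qquad\text{for all }P\in\mathcal P.$$

*(b) If $N_w\ge N_w^{\rm eff}+\eta n$ for both arms, then for every CRT rule $\tilde\psi$ there is a reference rule $\psi$ with*
$$\operatorname{Risk}(\psi,P)\le \overline{\operatorname{Risk}}(\tilde\psi,P)+\varepsilon_n\qquad\text{for all }P\in\mathcal P.$$
*Part (b) also holds if an arm has fewer than $n$ clusters.*

*Proof.* See Appendix B. ∎

Take any null hypothesis, such as constancy of $\tau$, and any alternatives, which may approach the null at any rate. Suppose some test has level 5% and power 80% with $N$ independent individuals per arm. Part (a) gives the same asymptotic level and power in a CRT of effective size slightly above $N$, under every admissible dependence. If $N$ is the smallest size that suffices for independent data, part (b) says that an appreciably smaller effective size cannot do better.

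Condition (1) includes functions of the covariates alone, whose ICCs may be large. They can be omitted when the covariate distribution is known.

**Proposition 1.** *Suppose that $X$ has the same known law under every $P^w$ in the model. Then Theorem 1 remains true if admissibility requires (1) only for functions with $E_{P^w}\{f(Z)\mid X\}=0$.*

*Proof.* See Appendix B. ∎

For example, let $Y_{wij}=\mu_w(X_{wij})+\gamma_{wi}+\epsilon_{wij}$, with independent normal cluster effects and errors that are independent of the covariates. This is the model of [6] without linearity. Gebelein's inequality [14] states that functions of two jointly normal variables with correlation $\rho\ge0$ have correlation at most $\rho$. Applying it conditionally on the covariates, followed by Cauchy–Schwarz, verifies the weaker condition with $\rho$ equal to the outcome-ICC $\rho_{y|x}$. The covariates may be clustered arbitrarily.

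This agrees with the interaction design effect of [5],
$$\frac{(1-\rho_{y|x})\{1+(m-1)\rho_{y|x}\}}{1+(m-2)\rho_{y|x}-(m-1)\rho_x\rho_{y|x}},$$
whose maximum over the covariate-ICC $\rho_x$ is $1+(m-1)\rho_{y|x}$.

### 3.2 Estimation

Estimation risks tend to zero, so they require an error much smaller than $o(1)$. The next result provides one. It does not use Condition R or a bound on cluster size. Let $C$ be a closed convex set of diameter at most 1 in a separable Hilbert space. After rescaling, this covers bounded scalar summaries of heterogeneity and the whole function $\tau$ under integrated squared error.

**Theorem 2.** *Let all clusters have size $m$, and put $L=L(m)$ and $\kappa=10^{-7}$. Let $0<\eta<1$ and suppose that*
$$N\le(1-\eta)nL,\qquad \log M\!\left(\frac{\eta^{3/2}}{700\sqrt L}\right)\le\kappa\eta^3n. \tag{3}$$
*For every $C$-valued estimator $\psi$ in the reference trial with $N$ individuals per arm, there is a $C$-valued CRT estimator $\tilde\psi$ such that*
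$$E_Q\|\tilde\psi-y\|^2\le E_P\|\psi-y\|^2+4e^{-\kappa\eta^3n}$$
*for all $P\in\mathcal P$, all admissible $Q$ and all $y\in C$.*

*Proof.* See Appendix C. ∎

The estimator is explicit. Regard the reference data as $N$ independent pairs with law $P$. Averaging does not increase risk, so we may take $\psi$ nonrandomized and symmetric in the pairs. Put $R_i=R_{0i}\otimes R_{1i}$ and $K=\lfloor\eta n/2\rfloor$. For a center $P_*$, define
$$T(P_*)=\sum_{k=0}^{K}\frac{\binom Nk}{\binom nk}\sum_{i_1<\dots<i_k}\int\psi\;d\left\{(R_{i_1}-P_*)\otimes\cdots\otimes(R_{i_k}-P_*)\otimes P_*^{\otimes(N-k)}\right\}, \tag{4}$$
where terms with $k>N$ are zero. Then $\tilde\psi$ is the projection onto $C$ of $T(\hat P)$, for a preliminary estimate $\hat P$.

Estimating Taylor terms by U-statistics around a preliminary estimate is an established method for smooth functionals [15–18]. Here we expand the expectation of an arbitrary estimator. We show that the truncation error is exponentially small although neither the estimator nor the estimand is assumed smooth.

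There is also a finite-sample converse.

**Proposition 2.** *Let $J=L$ if $L$ is an integer dividing $m$, and let $J=\min(m,\lceil9L/8\rceil)$ otherwise. For every $P$, an admissible CRT can be generated from a reference trial with $nJ$ individuals per arm, by a randomization that does not depend on $P$.*

*Proof.* See Appendix C. ∎

Thus, under the entropy condition in (3), the minimax squared error risks of any $C$-valued estimand satisfy
$$\mathcal M_{\rm ref}(nJ)\le\mathcal M_{\rm CRT}(n,m,\rho)\le\mathcal M_{\rm ref}(\lfloor(1-\eta)nL\rfloor)+4e^{-\kappa\eta^3n}.$$
For fixed $m$, that condition eventually holds in every fixed totally bounded model. If $\mathcal M_{\rm ref}(N)\sim aN^{-\gamma}$, then $\mathcal M_{\rm CRT}\le\{1+o(1)\}a(nL)^{-\gamma}$, with asymptotic equality when $J=L$. Nonparametric minimax results therefore transfer to CRTs with their constants.

## 4 Optimal designs for assessing treatment effect heterogeneity

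Let each cluster cost $c>0$ and each individual cost $s>0$. A design with budget $B$ per arm satisfies $\sum_i(c+sm_{wi})\le B$ for both arms.

### 4.1 Locally optimal design

For $\rho>0$, let $m_{\rm opt}$ maximize over the positive integers the effective size per unit cost,
$$e(m,\rho)=\frac{m}{(c+sm)\{1+(m-1)\rho\}}.$$
It is a positive integer adjacent to $\sqrt{c(1-\rho)/(s\rho)}$, the familiar solution for the average treatment effect [3].

**Theorem 3.** *Fix $\rho\in(0,1]$ and $\eta>0$. Let $B\to\infty$, and suppose that Condition R and $\delta\log A\to0$ hold with $B$ in the role of $n$. Take any design with budget $B$ per arm and arbitrary predetermined cluster sizes, any loss and any rule. Then the design with*
$$\left\lfloor\frac{(1+\eta)B}{c+sm_{\rm opt}}\right\rfloor\ \text{clusters of size } m_{\rm opt}\text{ in each arm}$$
*has a rule whose worst-case risk at every $P$ exceeds that of the given rule by at most $o(1)$. The error is uniform over $P$, designs, losses and rules.*

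*Proof.* See Appendix D. ∎

In particular, unequal cluster sizes give no first-order gain. Within this class of models, the optimal size does not depend on the number of effect modifiers, the outcome type or the form of the heterogeneity.

### 4.2 Maximin design

By Theorem 1, clusters of size $m$ with budget $B$ are asymptotically equivalent to the LOD with budget $B\cdot\mathrm{RE}(m,\rho)$, where
$$\mathrm{RE}(m,\rho)=e(m,\rho)/e(m_{\rm opt},\rho).$$
This relative efficiency is common to all the decision problems in Theorem 1. Among designs with a common cluster size, the maximin criterion of van Breukelen and Candel [4] for a range of $\rho$ is therefore the right one for all of them.

If $c/s$ is an integer, the choice $m=c/s$ has $\mathrm{RE}\ge1/2$ for every $\rho$. Indeed, $1/e(m,\rho)\ge c\rho+s(1-\rho)$ for all $m$, and $1/e(c/s,\rho)$ is twice this bound. This design does not depend on $\rho$, although the analysis uses a valid bound on it.

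## 5 Power considerations with few clusters

The entropy conditions require enough clusters, and large clusters cannot substitute for them. Let $X$ be uniform on $\{-1,1\}^d$ and let $Y\in\{-1,1\}$. In the control arm, $E(Y\mid X)=0$. Under the null hypothesis $\tau=0$. Under the alternative, $\tau(x)=\epsilon x_l$ for an unknown $l\le d$.

**Proposition 3.** *Let $0<\rho\le\epsilon<1$. A reference trial with $N\ge16\epsilon^{-2}\log d$ individuals per arm has a test with both error probabilities at most $1/d$. If*
$$n\le\frac{\log d}{2\log(1+\epsilon^2/\rho)},$$
*then for any cluster sizes, the worst-case type I and type II errors of every CRT test sum to at least $1-d^{-1/4}/2$.*

*Proof.* See Appendix D. ∎

For $m\ge1/\rho$ and large $d$, the ratio $nL/N$ at these two thresholds has order $(\epsilon^2/\rho)/\log(1+\epsilon^2/\rho)$, which can be arbitrarily large. The design effect can thus be wrong by any prescribed factor when $n$ is a small multiple of the entropy $\log(d+1)$. The linear dependence on $n$ in the entropy condition of (3) has the best possible order.

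## 6 Application to two planning examples

For the Kerala Diabetes Prevention Program, Ryan et al [6] use $c=100$, $s=5$, a total budget of 20,000 and $\rho_{y|x}=0.028$. With $\rho=0.028$, the LOD above has 43 clusters of size 26 per arm, and $N^{\rm eff}\approx658$. The choice $m=c/s=20$ gives 653. Their HTE design, with 33 clusters of size 40 per arm, gives 631. All three are close by this asymptotic criterion.

The contrast is sharper in their example with $c=500$, $s=50$, a total budget of 100,000 and $\rho_{y|x}=0.05$. For a small covariate-ICC, their LOD has three clusters of size 323 per arm. Proposition 2 shows, without asymptotics, that this design can be worth at most 66 independent individuals per arm even when every ICC is at most 0.05. The same budget buys 41 clusters of size 14 per arm, with $N^{\rm eff}\approx348$. The advantage of a few very large clusters therefore rests on the random-intercept model and does not follow from small ICCs alone.

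## 7 Discussion

A bound on pairwise correlations determines, to first order, everything a large CRT can guarantee for the decision problems considered here. Sample size results for individually randomized trials carry over through one design effect, and one cluster size is optimal for all these analyses.

There are several limitations. First, the comparison is a worst case. A known correlation structure can allow better performance for a particular estimand, as in [5,6]. Second, $\rho$ bounds the ICC of all functions, or of all conditionally centered functions in Proposition 1, and may exceed the reported outcome-ICC. Third, the rule in Theorem 1 is obtained nonconstructively, and the constants in Theorem 2 are far too conservative to certify a trial of ordinary size. Computable rules with useful small-sample guarantees remain open. Finally, we have not treated informative cluster sizes or adaptation of the analysis to an unknown $\rho$.

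## Appendix A: Preliminary lemmas

Call a random probability measure $R$ *$L$-accurate for $P$* if $E(Rf)=Pf$ and $\operatorname{Var}(Rf)\le\operatorname{Var}_Pf/L$ for all bounded $f$.

**Lemma 1.** *Let $R_1,\dots,R_j$ be independent, with $R_i$ being $L$-accurate for $P_i$, and put $\xi_i=R_i-P_i$. Let $\Pi$ center a function in each argument under the corresponding $P_i$. For bounded Hilbert-valued $g$,*
$$E\|(\xi_1\otimes\cdots\otimes\xi_j)g\|^2\le L^{-j}\|\Pi g\|^2_{L^2(P_1\otimes\cdots\otimes P_j)}.$$

*Proof.* Expanding in an orthonormal basis reduces the claim to real $g$. Condition on $\xi_2,\dots,\xi_j$ and apply the variance bound in the first argument. This replaces $\xi_1$ by centering and square integration under $P_1$, with a factor $1/L$. Use Fubini's theorem and repeat. ∎

If both clusters have size $m$, then $R_i=R_{0i}\otimes R_{1i}$ is $L(m)$-accurate for $P=P^0\otimes P^1$. To see this, decompose $f-Pf$ orthogonally into two main effects and an interaction. Their integrals against $R_i$ are uncorrelated. By Lemma 1 their variances are at most $L^{-1}$, $L^{-1}$ and $L^{-2}$ times the squared norms, and $L\ge1$.

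For any cluster sizes, and even without (1), $R_i$ is 1-accurate by Jensen's inequality.

The next lemma combines Birgé's selection by Hellinger tests [19] with the median-of-means device [20].

**Lemma 2.** *Let $R_1,\dots,R_n$ be independent and $L$-accurate for $P$. Suppose that one of the known laws $P_1,\dots,P_M$ is within distance $r$ of $P$. There is an estimator $\hat P$ among these laws with*
$$\Pr\{H(\hat P,P)>11r\}\le M2^{-G/2},\qquad G=\left\lfloor n\big/\lceil1/(Lr^2)\rceil\right\rfloor.$$

*Proof.* Form $G$ disjoint groups of $\lceil1/(Lr^2)\rceil$ measures. For a pair with $H(P_a,P_b)\ge10r$ and densities $p_a,p_b$, put
$$f=\frac{p_b-p_a}{p_a+p_b},\qquad v^2=P_bf-P_af=P_af^2+P_bf^2,$$
with $0/0=0$. Then $|f|\le1$ and $v\ge H(P_a,P_b)\ge10r$.

Say that $a$ beats $b$ if more than half of the group averages of $R_if$ are below $(P_af+P_bf)/2$. Two indices cannot beat each other. Select an index that beats all indices at distance at least $10r$ from it, if one exists, and otherwise select any index.

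Suppose $H(P,P_a)\le r$. Then $(Pf^2)^{1/2}\le v+r\le1.1v$. Cauchy–Schwarz gives $|Pf-P_af|\le r(2v+r)\le0.21v^2$. Each group average thus has mean at least $0.29v^2$ below the threshold, and variance at most $1.21v^2r^2\le0.0121v^4$.

By Chebyshev's inequality, a group errs with probability at most $0.144$. At least half of the groups err with probability at most $(4\times0.144\times0.856)^{G/2}\le2^{-G/2}$. Outside the union of these events over $b$, the index $a$ qualifies, and no index at distance $10r$ or more from it qualifies. ∎

## Appendix B: Proofs of Theorem 1 and Proposition 1

We replace clusters by independent individuals one at a time, using a smooth maximum as in versions of Lindeberg's method [21]. The two experiments need not have matching moments. We compare their gains in Bayes payoff instead.

### B.1 Two comparison lemmas

Let $\theta$ have a finitely supported prior $\pi$. Associate with it a payoff vector $u_\theta\in[0,1]^A$ and a law $P_\theta$ for one individual in a given arm. All pieces of data are independent given $\theta$. Write $Z$ for one draw from $P_\theta$, and $Z^{(k)}$ for $k$ independent draws. For $\beta>0$ and data $D$, define
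$$\phi(v)=\beta^{-1}\log\sum_ae^{\beta v_a},\qquad W(D)=E\,\phi\{E(u_\theta\mid D)\},\qquad\Gamma(D)=W(D)-\phi(\bar u),$$
where $\bar u=Eu_\theta$. By convexity, adding data cannot decrease $W$. It exceeds the Bayes payoff $E\max_aE(u_{\theta,a}\mid D)$ by an amount in $[0,\beta^{-1}\log A]$.

**Lemma 3.** *Let $0\le\lambda_i\le\Lambda$ for $i\le k$, where $\Lambda\ge1$. Put $\lambda=\sum_i\lambda_i$, and let $J\ge1$ be an integer. If $\Gamma(D_i)\ge\lambda_i\Gamma(Z)$ for every $i$ and every prior, then*
$$W(D_1,\dots,D_k,Z^{(2J)})\ge W(Z^{(\lfloor\lambda\rfloor)})-k\Lambda^2/J^2.$$
*If instead $\Gamma(D_i)\le\lambda_i\Gamma(Z)$ for every $i$ and every prior, then*
$$W(D_1,\dots,D_k)\le W(Z^{(\lfloor\lambda\rfloor+2J)})+k\Lambda^2/J^2.$$
*Both conclusions hold with the same additional data on each side.*

*Proof.* For $x\ge0$, put $F_i(x)=W(D_1,\dots,D_i,Z^{(\lfloor x\rfloor)})$, including any additional data. Each $F_i$ is nondecreasing with values in $[\phi(0),\phi(0)+1]$. Apply the first hypothesis to the posterior given the data in $F_{i-1}(x)$, and take expectations:
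$$F_i(x)-F_{i-1}(x)\ge\lambda_i\{F_{i-1}(x+1)-F_{i-1}(x)\}.$$

Let $U,U'$ be independent and uniform on $[0,J]$, and put $f_i(x)=EF_i(x+U+U')$. The $f_i$ satisfy the same inequality. Moreover, $f_i'$ is Lipschitz, and almost everywhere
$$|f_i''(x)|=J^{-2}|F_i(x+2J)-2F_i(x+J)+F_i(x)|\le J^{-2}.$$
By Taylor's theorem, $\lambda_i\{f_{i-1}(x+1)-f_{i-1}(x)\}$ differs from $f_{i-1}(x+\lambda_i)-f_{i-1}(x)$ by at most $\Lambda^2/J^2$. Hence
$$f_i(x)\ge f_{i-1}(x+\lambda_i)-\Lambda^2/J^2.$$
Iterate, and use $F_i(x)\le f_i(x)\le F_i(x+2J)$. The second claim follows by reversing the inequalities. ∎

**Lemma 4.** *Suppose that $P_\theta\le(1+\delta)P_{\theta'}$ for all $\theta,\theta'$. As $\delta\to0$ and $\beta\delta\to0$, the following hold uniformly over priors, payoffs and $A$.*

*(i) If, given $\theta$, $D$ is an admissible cluster of size $m\le\bar m$ with marginal $P_\theta$, then $\Gamma(D)\ge\{1-o(1)\}L(m)\Gamma(Z)$.*

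*(ii) Let $P_*$ satisfy $|dP_*/dP_\theta-1|\le\delta$ for all $\theta$, and let $0\le\omega\le\bar m$. If $Z'$ has law $P_*+\omega(P_\theta-P_*)$, then $\Gamma(Z')\le\{1+o(1)\}\omega^2\Gamma(Z)$.*

*Proof.* The gradient $q=\nabla\phi(\bar u)$ is a probability vector on the actions. Put $\langle v,v'\rangle=\beta\operatorname{Cov}_q(v,v')$ and $|v|^2=\langle v,v\rangle$. Along the segment from $\bar u$ to $\bar u+v$, the gradient weights change by factors within $e^{\pm2\beta\|v\|_\infty}$. The second derivative along the segment is $\beta$ times the variance of $v$ under those weights. Therefore
$$\tfrac12e^{-2\beta\|v\|_\infty}|v|^2\le\phi(\bar u+v)-\phi(\bar u)-q\cdot v\le\tfrac12e^{2\beta\|v\|_\infty}|v|^2. \tag{5}$$

Let $\bar P=\sum_\theta\pi_\theta P_\theta$, and use lower case for densities. Observing $Z=z$ changes the posterior mean payoff by
$$g(z)=\sum_\theta\pi_\theta(u_\theta-\bar u)\frac{p_\theta(z)}{\bar p(z)}.$$
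Since $|p_\theta/\bar p-1|\le\delta$, we have $\|g\|_\infty\le\delta$. Also $\bar Pg=0$. With $I=\bar P|g|^2$, inequality (5) gives $\Gamma(Z)=\{1+o(1)\}I/2$.

For (ii), the predictive density $\bar p'$ of $Z'$ satisfies $|\bar p'/\bar p-1|\le\bar m\delta$. The change in posterior mean is $\omega g\bar p/\bar p'$. Applying (5) again proves the claim.

For (i), let $R$ be the cluster's empirical distribution and let $L=L(m)$. If $f$ is a linear combination of the coordinates of $g$, then $\bar Pf=0$, so $(P_\theta f)^2\le\delta^2\bar Pf^2$. Averaging (2) over $\theta$ gives, with room to spare,
$$E(Rf)^2\le(L^{-1/2}+4\delta)^2\,\bar Pf^2. \tag{6}$$

Put $S=E(u_\theta\mid D)-\bar u$ and $V=L\cdot Rg$. Since $V$ is a function of $D$ and $E(Rg\mid\theta)=P_\theta g$,
$$E\langle V,S\rangle=L\sum_\theta\pi_\theta\langle P_\theta g,u_\theta-\bar u\rangle=LI.$$
The form $|\cdot|^2$ is a sum of squares of linear forms, so (6) gives $E|V|^2\le L(1+4\delta\sqrt L)^2I$.

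Define $q'_a=q_a\{1+\beta(V_a-q\cdot V)\}$. This is a probability vector when $2\beta L\delta<1$. Expanding $(1+x)\log(1+x)$ to second order shows that
$$\beta^{-1}\mathrm{KL}(q'\|q)\le\frac{|V|^2}{2(1-2\beta L\delta)}.$$
Jensen's inequality then gives
$$\phi(\bar u+S)-\phi(\bar u)\ge q'\cdot S-\beta^{-1}\mathrm{KL}(q'\|q)\ge q\cdot S+\langle V,S\rangle-\frac{|V|^2}{2(1-2\beta L\delta)}.$$
Taking expectations and using $ES=0$ yields $\Gamma(D)\ge\{1-o(1)\}LI/2$. ∎

We use the minimax theorem in the following form [22]. If a set of rules is compact and convex, and each payoff $U(\cdot,\theta)$ is affine and continuous, then
$$\max_\psi\inf_\theta U(\psi,\theta)=\inf_\pi\max_\psi\sum_\theta\pi_\theta U(\psi,\theta),$$
where $\pi$ ranges over finitely supported priors.

We may assume $\eta\le1$. From now on take $\delta=\delta_n$, $\beta=(\delta^{-1}\log A_n)^{1/2}$ and $J=\lceil n^{2/3}\rceil$. Then $\beta\delta$, $\beta^{-1}\log A_n$ and $n/J^2$ all tend to zero.

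### B.2 Proof of part (a)

Set aside $\lfloor\eta n/(4\bar m)\rfloor$ clusters per arm. Apply Lemma 2 to them, with $L=1$ and an $r_n$-net of $\mathcal P$. By Condition R, with probability tending to one uniformly, this selects a center $P_*$ for which $P$ lies in
$$\mathcal B=\{P'\in\mathcal P:H(P',P_*)\le11r_n\}.$$
The other clusters are independent of the selection. It therefore suffices to construct a rule for each such ball, on which the ratio bound of Lemma 4 holds in both arms.

On $\mathcal B$, the reference data have uniformly bounded densities with respect to their law under $P_*$. Approximating $\psi$ in $L^1$, we may suppose that it depends on each individual only through a finite partition. This changes its risk uniformly by as little as we wish. Coarsen all data to this partition, which preserves (1) and the ratio bound. The CRT rules now form a compact convex set.

Let $\theta=(P,Q)$, with $P\in\mathcal B$ and $Q$ admissible. Put $u_{\theta,a}=1-\ell(P,a)$ and fix a finitely supported prior. In each arm, reserve $2J$ more clusters and retain one individual from each. These individuals form $Z^{(2J)}$.

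By Lemma 4(i), the remaining clusters in arm $w$ satisfy the first hypothesis of Lemma 3, and for large $n$,
$$\sum_i\lambda_i\ge\{1-o(1)\}(N_w^{\rm eff}-\eta n/4-2J\bar m)\ge N_w.$$
Apply Lemma 3 to each arm in turn, with the other arm as additional data. The Bayes payoff of the CRT is then at least that of the reference trial minus $o(1)$. In particular, it is at least the average payoff of $\psi$ minus $o(1)$, uniformly in the prior.

Apply the minimax theorem to the difference between the payoff of a CRT rule and that of $\psi$. This gives one rule that satisfies the inequality at every $(P,Q)$. ∎

### B.3 Proof of part (b)

Use $\lfloor\eta n/4\rfloor$ reference individuals per arm to select a ball $\mathcal B$ as above. For each $P\in\mathcal B$ we construct a least favorable admissible law. We work in one arm and drop the superscript $w$. For a cluster of size $m$, put
$$\rho'=\frac{\rho}{1+\bar m\delta+\bar m^2\delta^2},\qquad D_m=1+(m-1)\rho',\qquad P_{(b)}=P_*+\frac b{D_m}(P-P_*),$$
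for $b\in\{1,m\}$. Since $|dP_{(b)}/dP-1|\le\bar m\delta$, these are probability measures for large $n$.

With probability $\rho'$, let the cluster consist of $m$ copies of one draw from $P_{(m)}$. Otherwise let it consist of $m$ independent draws from $P_{(1)}$. Its marginal law is $\rho'P_{(m)}+(1-\rho')P_{(1)}=P$.

If $Pf=0$, then $|P_{(1)}f|\le(1-1/D_m)\delta(Pf^2)^{1/2}$, and $1-1/D_m\le\bar m\rho'$. The covariance in (1) is therefore
$$\rho'P_{(m)}f^2+(1-\rho')(P_{(1)}f)^2\le\rho'(1+\bar m\delta+\bar m^2\delta^2)Pf^2=\rho Pf^2.$$
So the law is admissible.

Reveal the type of each cluster, whose distribution does not depend on $P$. Given the types, the data are at most $\bar mn$ independent draws of the form in Lemma 4(ii), with $\omega=1/D_m$ or $\omega=m/D_m$. The sum of $\omega^2$ over one cluster is at most $\bar m^2$ and has expectation
$$\frac{(1-\rho')m+\rho'm^2}{D_m^2}=\frac m{D_m}=L(m)+o(1).$$
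By Chebyshev's inequality, the sum over arm $w$ is at most $N_w^{\rm eff}+\eta n/4$ with probability $1-o(1)$.

At least $N_w^{\rm eff}+3\eta n/4$ reference individuals remain. Apply the second part of Lemma 3 to each arm in turn. For every finitely supported prior on $\mathcal B$, the reference Bayes payoff is at least the CRT Bayes payoff minus $o(1)$. The CRT Bayes payoff is at least the prior average of $1-\overline{\operatorname{Risk}}(\tilde\psi,P)$.

The reference laws on $\mathcal B$ are dominated. Their rules are thus weak-star compact, with weak-star continuous payoffs, and the minimax theorem completes the proof. ∎

### B.4 Proof of Proposition 1

Enlarging the admissible class preserves part (b). In part (a), condition (1) was used only to prove (6) for the coarsened data.

Choose the finite partition as a product of a covariate partition and an outcome partition. Refine the covariate partition to a countable one on whose cells each function $x\mapsto P_*^w(\text{outcome cell}\mid X=x)$ either vanishes or varies by a factor of at most $1+\delta$. Rules on a countable space are compact in the product topology, and payoffs are continuous by dominated convergence. The minimax argument is therefore unchanged.

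Write $\bar x$ for the cell containing $x$. All $P_\theta$ share their covariate law, so every $f$ in (6) satisfies $\bar P(f\mid\bar x)=0$. The conditional probabilities of an outcome cell under $P_\theta(\cdot\mid x)$ and $\bar P(\cdot\mid\bar x)$ have ratio within $(1+\delta)^{\pm3}$. For $\delta\le1/4$, the function $h_\theta(x)=P_\theta(f\mid x)$ thus satisfies
$$h_\theta(x)^2\le16\delta^2\bar P(f^2\mid\bar x).$$

Given $\theta$, the weaker form of (1) yields $E\{R(f-h_\theta)\}^2\le P_\theta f^2/L$. Jensen's inequality yields $E(Rh_\theta)^2\le16\delta^2\bar Pf^2$. Averaging over $\theta$ and applying Minkowski's inequality gives (6). ∎

## Appendix C: Proofs of Theorem 2 and Proposition 2

Translate $C$ so that it contains zero. Then $\|\psi\|\le1$. The measures $R_i$ are independent and $L$-accurate for $P$.

**Lemma 5.** *For every $y$, $E\|T(P)-y\|^2\le E_P\|\psi-y\|^2$. If $H(P,P_*)\le h$ and $Lh^2\le\eta^3/4000$, then*
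$$\{E\|T(P_*)-T(P)\|^2\}^{1/2}\le(9/\eta)\,e^{-\eta^2n/32}.$$

*Proof.* **Step 1: orthogonal expansion.** Put $\xi_i=R_i-P$ and $\xi_S=\bigotimes_{i\in S}\xi_i$. For complex $\zeta$, let $P_\zeta=P_*+\zeta(P-P_*)$. Define functions of $j$ arguments by
$$g_j(\zeta)(z_1,\dots,z_j)=\zeta^j\int\psi(z_1,\dots,z_j,\cdot)\,dP_\zeta^{\otimes(N-j)},\qquad0\le j\le N.$$
Let $g_j^{[K]}$ be the sum of the coefficients of $\zeta^0,\dots,\zeta^K$ in this polynomial. For a sequence $v=(v_j)$ of functions of $j$ arguments, put
$$\mathcal U(v)=\sum_{j\le\min(K,N)}\frac{\binom Nj}{\binom nj}\sum_{|S|=j}\xi_Sv_j.$$
Substitute $R_i-P_*=\xi_i+(P-P_*)$ in (4). Symmetry of $\psi$ and the identity $\binom Nk\binom kj=\binom Nj\binom{N-j}{k-j}$ give
$$T(P_*)=\mathcal U(g^{[K]}),\qquad T(P)=\mathcal U(g(1)).$$

Terms with different $S$ are orthogonal. With $t=1-\eta/2$, for $j\le K$ we have
$$\frac{\binom Nj}{\binom njL^j}\le\left\{\frac N{(n-K+1)L}\right\}^j\le\left(\frac{1-\eta}{1-\eta/2}\right)^j\le t^j.$$
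Lemma 1 therefore gives
$$E\|\mathcal U(v)\|^2\le\|v\|_t^2:=\sum_{j=0}^N\binom Njt^j\|\Pi v_j\|^2_{L^2(P^{\otimes j})}. \tag{7}$$

Hoeffding's decomposition [23] states that
$$E_P\|\psi-E_P\psi\|^2=\sum_{j\ge1}\binom Nj\|\Pi g_j(1)\|^2.$$
Hence $T(P)$ has the same mean as $\psi$ and no larger variance. This proves the first claim.

**Step 2: a bound on a circle.** Fix $|\zeta|=e^{\eta/8}$ and define
$$\mathcal Af=P_\zeta f+\sqrt t\,\zeta(f-Pf).$$
Expanding the tensor power into orthogonal terms shows that $\|g(\zeta)\|_t=\|\mathcal A^{\otimes N}\psi\|_{L^2(P^{\otimes N})}$.

Let $\tilde p=\max(p,p_*)$ and $a=\int\tilde p$, and let $\nu$ have density $\tilde p/a$. Then $a\le1+h\le e^{\eta/8}$. Pointwise,
$$|p_\zeta-\tilde p|\le(1+|\zeta|)|p-p_*|,\qquad(p-p_*)^2\le4\tilde p(\sqrt p-\sqrt{p_*})^2.$$
Write $\sigma^2=\nu|f-\nu f|^2$. By Cauchy–Schwarz,
$$|P_\zeta f-\nu f|=\left|\int(f-\nu f)(p_\zeta-\tilde p)\right|\le b\sigma,\qquad b^2=4(1+|\zeta|)^2ah^2\le19h^2,$$
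where the last bound uses $h\le1/63$.

Also $P|f-Pf|^2\le a\sigma^2$. Put $u=t|\zeta|^2a$. Then $u\le e^{-\eta/8}$, so $1-u\ge\eta/9$. A second use of Cauchy–Schwarz gives
$$\|\mathcal Af\|^2_{L^2(P)}\le(|\nu f|+b\sigma)^2+u\sigma^2\le\left(1+\frac{b^2}{1-u}\right)\|f\|^2_{L^2(\nu)}.$$
Operator norms multiply under Hilbert tensor products, and $\|\psi\|_{L^2(\nu^{\otimes N})}\le1$. Since $N\le nL$,
$$\|g(\zeta)\|_t\le\exp(86Nh^2/\eta)\le e^{\eta^2n/32}.$$

**Step 3: the remainder.** By Cauchy's estimate, the coefficient of $\zeta^k$ in $g$ has $\|\cdot\|_t$-seminorm at most $e^{\eta^2n/32-k\eta/8}$. Sum over $k\ge K+1>\eta n/2$ to obtain
$$\|g(1)-g^{[K]}\|_t\le(9/\eta)e^{-\eta^2n/32}.$$
Now apply (7). ∎

*Proof of Theorem 2.* Put $x=\eta^3n$. If $\kappa x\le1$, the claim is trivial because $C$ has diameter at most 1. So assume $x>10^7$.

Let $r=\eta^{3/2}/(700\sqrt L)$. Choose $\hat P$ by Lemma 2 from an $r$-net of size $M\le e^{\kappa x}$. The number of groups satisfies $G\ge x/490001-1\ge x/600000$. Hence
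$$\Pr\{H(\hat P,P)>11r\}\le M2^{-G/2}\le e^{-\kappa x}.$$

Let $\mathcal E$ be the maximum of $\|T(P_*)-T(P)\|$ over the members $P_*$ of the net within $h=11r$ of $P$. Since $Lh^2\le\eta^3/4000$, Lemma 5 gives
$$(E\mathcal E^2)^{1/2}\le\sqrt M\,(9/\eta)e^{-\eta^2n/32}\le e^{-\eta^2n/64}\le e^{-\kappa x}.$$
Here we used that $\sqrt M$ and $9/\eta=9\eta^2n/x$ are each at most $e^{\eta^2n/128}$. Taking the maximum allows $\hat P$ and $T$ to use the same clusters.

Projection onto $C$ does not increase the distance to $y\in C$. Therefore
$$E\|\tilde\psi-y\|^2\le E\{\|T(P)-y\|+\mathcal E\}^2+e^{-\kappa x}\le E_P\|\psi-y\|^2+4e^{-\kappa x},$$
where the last step uses Cauchy–Schwarz and $E\|T(P)-y\|^2\le E_P\|\psi-y\|^2\le1$. ∎

*Proof of Proposition 2.* Write $m=b_1+\dots+b_J$, with positive integers as equal as possible. Repeat $J$ independent draws with these multiplicities and permute the resulting individuals at random. For $m>1$, every nonconstant function has ICC $(\sum_jb_j^2/m-1)/(m-1)$. Thus (1) holds if $\sum_jb_j^2\le m^2/L$.

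This is immediate if $J=L$ divides $m$, or if $J=m$. Otherwise the parts equal $a$ or $a+1$ for some $a\ge1$. With $x=m/J$, their mean square is
$$(2a+1)x-a(a+1)\le\frac{(2a+1)^2}{4a(a+1)}x^2\le\frac98x^2.$$
Hence $\sum_jb_j^2\le9m^2/(8J)\le m^2/L$. ∎

## Appendix D: Proofs of Theorem 3 and Proposition 3

*Proof of Theorem 3.* Put $e^*=e(m_{\rm opt},\rho)$. Choose $\bar m\ge m_{\rm opt}$ with $\lceil1/\rho\rceil\le e^*(c+s\bar m)$.

A cluster of any size can be generated by resampling with replacement from $\lceil1/\rho\rceil$ independent individuals. Its ICC is $1/\lceil1/\rho\rceil\le\rho$. We may therefore replace every cluster larger than $\bar m$ by $\lceil1/\rho\rceil$ clusters of size one. The given rule can be simulated in the new design without increasing its worst-case risk.

The new design has $O(B)$ clusters, sizes at most $\bar m$, and $N_w^{\rm eff}\le e^*B$. By Theorem 1(b), its worst-case risk function is matched within $o(1)$ by a reference trial with $\lceil(1+\eta/2)e^*B\rceil$ individuals per arm. The proposed design has effective size $(1+\eta)e^*B-O(1)$ per arm. By Theorem 1(a), it matches that reference trial within $o(1)$. ∎

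*Proof of Proposition 3.* In the treated arm, put $V_j=YX_j$. Under the null, $Y,V_1,\dots,V_d$ are independent symmetric signs. Under alternative $l$, the only change is that $EV_l=\epsilon$. The control arm carries no information.

In the reference trial, reject if the sample mean of some $V_j$ exceeds $\epsilon/2$. Hoeffding's inequality bounds both errors by $de^{-N\epsilon^2/8}\le1/d$.

For the CRT, put $q=\rho/(\rho+\epsilon^2)$. Under the null, give each treated cluster independent latent variables $U_1,\dots,U_d$, equal to $\epsilon$ with probability $q$ and to $-\rho/\epsilon$ otherwise. They have mean zero and variance $\rho$. Under alternative $l$, fix $U_l=\epsilon$ and leave the others unchanged. Given $U$, draw individuals independently, with independent coordinates, $Y$ symmetric and $E(V_j\mid U)=U_j$. The marginal laws are as required.

To check (1), expand $f$ in the orthonormal product basis of the marginal law. Conditional expectation given $U$ annihilates any basis element involving $Y$ or, under alternative $l$, the centered $V_l$. It sends every other element $\prod_{j\in S}V_j$ to $\prod_{j\in S}U_j$. These images are orthogonal, with second moments $\rho^{|S|}$. The covariance in (1) equals $\operatorname{Var}\{E(f\mid U)\}$, which is therefore at most $\rho\operatorname{Var}f$.

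Now reveal all latent variables. The likelihood ratio of alternative $l$ to the null is
$$q^{-n}\mathbf 1\{U_l=\epsilon\text{ in all } n\text{ treated clusters}\}.$$
Under the null, these $d$ ratios are independent, with mean one and variance $q^{-n}-1\le d^{1/2}$. Their average has variance at most $d^{-1/2}$. The total variation distance between the null and the uniform mixture of alternatives is thus at most $d^{-1/4}/2$, which proves the claim. ∎

## Appendix E: Examples satisfying Condition R

Suppose a fixed model is compact in the metric $\max_w\|\log(dP^w/dP'^w)\|_\infty$. The identity map to the Hellinger metric is continuous and injective, so its inverse is uniformly continuous. Also $M(r)<\infty$ for all $r>0$. Condition R follows by letting $r_n\to0$ slowly enough.

Next, let $X$ have a fixed density on $[0,1]^d$ that is bounded away from zero. Let $\mu_0,\mu_1$ range over a bounded Hölder ball of exponent $\alpha\in(0,1]$. Given $X$, let $Y$ be Bernoulli with mean $\mu_w(X)$ bounded away from 0 and 1, or normal with mean $\mu_w(X)$ and fixed variance $\sigma^2$. In the normal case, winsorize $Y$ at $\pm(\bar\mu+2\sigma\sqrt{\log n})$, where $\bar\mu$ bounds the regression functions.

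In both cases, $H$ is at most a constant times the uniform distance between regression functions. It is at least a constant times their $L^2$ distance, as one sees by retaining only $X$ and the event $\{Y>0\}$. Hölder balls satisfy
$$\|\mu-\mu'\|_\infty=O\big(\|\mu-\mu'\|_2^{2\alpha/(2\alpha+d)}\big),$$
and their uniform metric entropy gives $\log M(r)=O(r^{-d/\alpha})$ [24]. The log likelihood ratio is $O(\sqrt{\log n}\,\|\mu-\mu'\|_\infty)$, including at the winsorizing atoms, because the normal hazard grows linearly. Condition R therefore holds with $r_n=n^{-a}$ for $0<a<\alpha/(2\alpha+d)$, and $\delta_n$ is polynomially small.

Theorem 1 and Proposition 1 then extend to the untruncated normal model. Winsorizing alters an individual with probability at most $2n^{-2}$, so it changes the risk of a rule using $O(n)$ individuals by $o(1)$. It preserves both forms of (1), which gives part (a). For part (b), restore each truncated outcome independently from its conditional law under $P^w$. This restores the marginal law and preserves (1), since conditional expectation does not increase variance.

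## References

1. Kish L. *Survey Sampling*. Wiley; 1965.
2. Donner A, Birkett N, Buck C. Randomization by cluster: sample size requirements and analysis. *Am J Epidemiol*. 1981;114:906–914.
3. Raudenbush SW. Statistical analysis and optimal design for cluster randomized trials. *Psychol Methods*. 1997;2:173–185.
4. van Breukelen GJP, Candel MJJM. Efficient design of cluster randomized and multicentre trials with unknown intraclass correlation. *Stat Methods Med Res*. 2015;24:540–556.
5. Yang S, Li F, Starks MA, Hernandez AF, Mentz RJ, Choudhury KR. Sample size requirements for detecting treatment effect heterogeneity in cluster randomized trials. *Stat Med*. 2020;39:4218–4237.
6. Ryan MM, Esserman D, Li F. Maximin optimal cluster randomized designs for assessing treatment effect heterogeneity. arXiv:2302.09138; 2023.
7. Li C, Fang X, Harhay MO, et al. Leveraging machine learning to estimate individualized treatment effects in cluster-randomized trials. arXiv:2604.13406; 2026.
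8. Rao JNK, Scott AJ. The analysis of categorical data from complex sample surveys: chi-squared tests for goodness of fit and independence in two-way tables. *J Am Stat Assoc*. 1981;76:221–230.
9. Hansen BE, Lee S. Asymptotic theory for clustered samples. arXiv:1902.01497; 2019.
10. Shimizu Y. Nonparametric regression under cluster sampling. arXiv:2403.04766; 2024.
11. Noonan A. The exceedance design effect: effective sample size for thresholds under clustering. arXiv:2608.21262; 2026.
12. Blackwell D. Equivalent comparisons of experiments. *Ann Math Stat*. 1953;24:265–272.
13. Le Cam L. Sufficiency and approximate sufficiency. *Ann Math Stat*. 1964;35:1419–1455.
14. Gebelein H. Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. *Z Angew Math Mech*. 1941;21:364–379.
15. Robins J, Li L, Tchetgen E, van der Vaart A. Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040; 2008.
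16. Zhou F, Li P, Zhang CH. High-order statistical functional expansion and its application to some nonsmooth problems. arXiv:2112.15591.
17. Koltchinskii V, Li M. Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129; 2023.
18. Chang W, Kuchibhotla AK. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470; 2026.
19. Birgé L. Approximation dans les espaces métriques et théorie de l'estimation. *Z Wahrsch Verw Gebiete*. 1983;65:181–237.
20. Nemirovsky AS, Yudin DB. *Problem Complexity and Method Efficiency in Optimization*. Wiley; 1983.
21. Chatterjee S. A simple invariance theorem. arXiv:math/0508213; 2005.
22. Fan K. Minimax theorems. *Proc Natl Acad Sci USA*. 1953;39:42–47.
23. Hoeffding W. A class of statistics with asymptotically normal distribution. *Ann Math Stat*. 1948;19:293–325.
24. van der Vaart AW, Wellner JA. *Weak Convergence and Empirical Processes*. Springer; 1996. Theorem 2.7.1.
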